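\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}

\title{Periodicity of transcendental extensions of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ways in which a field can be isomorphic to a rational function field over itself. We construct, in every characteristic, a countable field $F$ which is isomorphic to $F(x,y)$ but not to $F(x)$. More generally, for each $d\geq 1$ we find a field $F$ such that $F(x_1,\dots,x_i)$ and $F(x_1,\dots,x_j)$ are isomorphic exactly when $i\equiv j \pmod d$. For other values of $i$ and $j$, these two fields do not even have isomorphic finite extensions. We also show that adjoining a variable may be replaced by adjoining a generic point of any geometrically integral variety of positive dimension.
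\end{abstract}

\maketitle

\section{Introduction}

This paper is about what happens to the isomorphism class of a field as variables are adjoined to it one at a time. For a field of finite transcendence degree over its prime field the class changes at every step, and for a rational function field in infinitely many variables it never changes. It is natural to ask for something in between: is there a field $F$ with
\[
F\cong F(x,y)\qquad\text{but}\qquad F\not\cong F(x)\,?
\]
This question was raised on MathOverflow \cite{MOfield} and, to our knowledge, has remained open.

Such behavior is known in several other categories. Hanf found a Boolean algebra which absorbs two atoms but not one \cite{Hanf}. Eklof and Shelah found an abelian group $A$ which is isomorphic to $A\oplus\mathbb Z^2$ but not to $A\oplus\mathbb Z$ (see \cite{ES}, and \cite{Ri} for a simpler example). Gowers and Maurey found a Banach space which is isomorphic to its subspaces of codimension two but not to its hyperplanes \cite{GM}. The closest result is a commutative ring $R$ which is isomorphic to $R[x,y]$ but not to $R[x]$, given by Nielsen in answer to a question of Brandenburg \cite{MOring}. That ring is an increasing union of polynomial rings, in which each member of a sequence of generators is written in terms of the next one and some new variables. We borrow this shape. The relations there are linear in the next generator, however, so the fraction field is purely transcendental of infinite degree and absorbs a single variable.

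Let us say that a field $F$ has \emph{period} $d$ if $F(x_1,\dots,x_i)\cong F(x_1,\dots,x_j)$ holds exactly when $i\equiv j\pmod d$. We show that there are countable fields of every period in every characteristic (Corollary~\ref{all periods}). The case $d=2$ answers the question, and the field can be written down in a few lines (Example~\ref{explicit}). It also gives two nonisomorphic fields, each of which is a simple transcendental extension of the other.

We prove more than this in two directions. First, the affine line may be replaced by any variety $X$ of positive dimension, and the fields which we distinguish remain nonisomorphic after finite extensions (Theorem~\ref{main}). Second, over any field $k$ we find an extension $F$ such that, for $k$-varieties $Y$ and $Y'$, the fields $F(Y)$ and $F(Y')$ are $k$-isomorphic exactly when $Y$ and $Y'$ are stably birational and have the same dimension modulo $d$ (Theorem~\ref{stable}). We do not know whether periodicity can set in only after some variables have been adjoined (Question~\ref{question}).

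The difficulty is to prove that two fields of infinite transcendence degree are not isomorphic, when both are unions of rational function fields. Function fields of curves are a familiar tool for making a field rigid (see, for example, \cite{MPSS}), but here every subfield in our tower has to stay rational. We use curves whose total spaces are rational and whose moduli vary, and we let each curve depend on a single parameter supplied by the step before it. The resulting filtration is then determined by the field, apart from finitely many terms (Proposition~\ref{rigidity}). The genera of the curves, indexed by transcendence degree, give an invariant which is shifted by one place whenever a variable is adjoined.

\section{Preliminaries on a family of curves}

We fix a field $k$, and all fields below have the same characteristic as $k$. A \emph{variety} is a geometrically integral separated scheme of finite type over a field. If $V$ is a variety over a subfield of $K$, we write $K(V)$ for the function field of $V_K$. This is a regular extension of $K$, and in particular $K$ is algebraically closed in it.

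We write $q(V)$ for the dimension of the Albanese variety of $V$ over an algebraic closure, that is, of the abelian variety which is universal for rational maps from $V$ to abelian varieties \cite[Chapter~II, \S3]{Lang}. This number is a birational invariant, and does not change under extension of the ground field. It is the genus if $V$ is a smooth projective curve, and it is at least $g$ if $V$ dominates a smooth projective curve of genus $g$.

\begin{notn}
We call an integer $g\geq 1$ \emph{admissible} if $2g-1\neq 0$ in $k$. There are infinitely many such integers. For admissible $g$ we put
\[
f_g(u,x)=x^2+ux-u^{2g+1}.
\]
Let $\mathscr C_g$ be the family of curves over the $t$-line, defined over the prime field, which is obtained by gluing
\[
x^2+ux=u^{2g+1}+t\qquad\text{and}\qquad z^2+v^gz=v+tv^{2g+2}
\]
along $v=1/u$, $z=x/u^{g+1}$. We write $C_{g,t}$ for its fiber at a given value of $t$.
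\end{notn}

\begin{lem}\label{curves}
The family $\mathscr C_g$ is proper and flat, and its fibers are geometrically integral of arithmetic genus $g$. The curve $C_{g,0}$ has exactly one singular point, which is an ordinary node. If $t$ is transcendental over the prime field, then $C_{g,t}$ is smooth.
\end{lem}
\begin{proof}
The coordinate $u$ makes $\mathscr C_g$ a finite flat double cover of $\PP^1\times\A^1$, and the direct image of the structure sheaf is $\mathscr O\oplus\mathscr O(-g-1)$. This gives properness, flatness and the genus. Each geometric fiber has a single point above $v=0$, and is smooth there. Every irreducible component maps onto $\PP^1$, and so passes through this point. The fiber is therefore irreducible and generically reduced. It is reduced because it is flat over $\PP^1$.

It remains to look at the first chart. In characteristic $2$, the partial derivatives of $f_g$ are $u$ and $x+u^{2g}$. They vanish together only at the origin, which lies on $C_{g,t}$ only for $t=0$. In other characteristics the equation reads
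\[
(x+u/2)^2=u^{2g+1}+u^2/4+t.
\]
The derivative of the right side is a nonzero polynomial over the prime field, so the right side can have a multiple root only if $t$ is algebraic over the prime field. For $t=0$ it is $u^2(u^{2g-1}+1/4)$, whose only multiple root is $u=0$, since $g$ is admissible. In all characteristics the quadratic part of $f_g$ at the origin is $x(x+u)$, so the origin is an ordinary node of $C_{g,0}$.
\end{proof}

The property of these curves that we need is that a variety can dominate $C_{g,t}$ only if its field of definition sees the parameter $t$.

\begin{prop}\label{no maps}
Let $\Omega\subset K$ be fields, let $V$ be a variety over $\Omega$, and let $t\in K$ be transcendental over $\Omega$. If $g$ is admissible and $u,x\in K(V)$ satisfy $f_g(u,x)=t$, then $u\in K$.
\end{prop}
\begin{proof}
Suppose that $u\notin K$, so that $(u,x)$ is a nonconstant rational map from $V_K$ to $C_{g,t}$. We may take $V$ affine and $K$ algebraically closed. Extend $t$ to a transcendence basis of $K/\Omega$, and replace $\Omega$ by the algebraic closure of the field generated over $\Omega$ by the other elements of this basis. Now $\Omega$ is algebraically closed, $t$ is still transcendental over it, and $K$ is algebraic over $\Omega(t)$.

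The $\Omega$-points of $V$ are dense in $V_K$. Hence there are two of them at which our map is defined and takes different values. They lie on an integral curve in $V$ defined over $\Omega$ \cite[\S6, Lemma]{Mum}. If $T$ is the smooth projective model of this curve, we get a nonconstant morphism $T_K\to C_{g,t}$, and so a surjection
\[
\Jac(T)_K\longrightarrow\Jac(C_{g,t}).
\]
This surjection is defined over a finite extension of $\Omega(t)$. Let $R$ be the local ring of that extension at a zero of $t$. It is a discrete valuation ring which contains $\Omega$ and has residue field $\Omega$. As $T$ is defined over $\Omega$, its Jacobian has good reduction over $R$. A quotient of an abelian variety with good reduction has good reduction \cite[\S1, Corollary~2]{ST}, so the same is true of $\Jac(C_{g,t})$.

On the other hand, Lemma~\ref{curves} shows that the pullback $\mathscr C$ of $\mathscr C_g$ to $\Spec R$ is a semistable curve whose special fiber is integral with one node. Therefore $\Pic^0_{\mathscr C/R}$ is a smooth separated group scheme with semiabelian fibers \cite[Theorem~9.4/1]{BLR}, and its special fiber contains a torus of dimension one \cite[Example~9.2/8]{BLR}. A semiabelian model of an abelian variety is the identity component of its N\'eron model \cite[Proposition~7.4/3]{BLR}. So $\Jac(C_{g,t})$ does not have good reduction over $R$, which is a contradiction.
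\end{proof}

\section{Towers of function fields}

We now fix a variety $X$ over $k$ of dimension $r\geq 1$. For the question in the introduction one only needs $X=\PP^1$, where $\xi_1=x$ and $h_g=f_g(w,x)$ in the notation below.

Choose a smooth closed point of $X$ with separable residue field, and a regular system of parameters $\tau_1,\dots,\tau_r$ at this point. Put $\xi_1=1/\tau_1$, and $\xi_s=\tau_s$ for $s>1$. These functions form a transcendence basis of $k(X)/k$. For any extension $\Omega/k$, the $\tau_s$ remain regular parameters at each point of $X_\Omega$ above the chosen one. The order of vanishing along $\tau_1=0$ at such a point is a discrete valuation $\nu$ of $\Omega(X)$, trivial on $\Omega$, with
\begin{equation}\label{valuation}
\nu(\xi_1)=-1,\qquad \nu(\xi_s)=0\quad\text{for } s>1.
\end{equation}
When $X=\PP^1$ we choose the point at infinity and $\tau_1=1/x$.

\begin{notn}\label{w}
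For admissible $g$, define polynomials $w_r,\dots,w_0\in k(X)[w]$ by
\[
w_r=w,\qquad w_{s-1}=f_g(w_s,\xi_s)\quad (1\leq s\leq r),
\]
and put $h_g=w_0$. This polynomial has degree $(2g+1)^r$ and leading coefficient $\pm1$.
\end{notn}

\begin{lem}\label{irreducible}
For every extension $\Omega/k$ and every $c\in\Omega$, the polynomial $h_g-c$ is irreducible over $\Omega(X)$.
\end{lem}
\begin{proof}
Put $e=2g+1$. Let $w$ be a root of $h_g-c$, write $w_s$ for the corresponding values of the polynomials above, and extend the valuation $\nu$ of \eqref{valuation} to $\Omega(X)(w)$. We have
\[
\xi_1^2+w_1\xi_1-w_1^{e}-c=0.
\]
Recall that $e\geq 3$. If $\nu(w_1)>-2/e$, then $\xi_1^2$ is the only term of least value. If $\nu(w_1)<-2/e$, then $w_1^e$ is the only such term. Hence $\nu(w_1)=-2/e$. For $s>1$ the element $\xi_s$ is a unit, so $\nu(w_{s-1})<0$ forces $\nu(w_s)<0$, and then $\nu(w_{s-1})=e\,\nu(w_s)$. We find that $\nu(w)=-2/e^r$. As $e$ is odd, $w$ has degree at least $e^r$ over $\Omega(X)$.
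\end{proof}

Let $U\subset X$ be a dense affine open subset on which the $\xi_s$ are regular, and let $W_g$ be the hypersurface $h_g=t$ in $U\times\A^1$ over $k(t)$. It is finite and free over $U_{k(t)}$, so Lemma~\ref{irreducible} shows that it is geometrically integral. Its function field is $k(X)(w)$, with $t=h_g$. The pair $(w_1,\xi_1)$ is a nonconstant map from $W_g$ to $C_{g,t}$, and therefore $q(W_g)\geq g$.

We may thus fix an infinite set $\Sigma$ of admissible integers on which the function $g\mapsto q(W_g)$ is injective. When $X=\PP^1$, the variety $W_g$ is birational to $C_{g,t}$, and we take $\Sigma$ to consist of all admissible integers.

\begin{defn}\label{tower}
Let $\gamma=(g_1,g_2,\dots)$ be a sequence in $\Sigma$. For $n\geq 0$ put
\[
N_n=k(X^n)(t_n),
\]
where $t_n$ is an indeterminate. We embed $N_{n-1}$ in $N_n$ by using the projection of $X^n$ onto its first $n-1$ factors and setting
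\[
t_{n-1}=h_{g_n}(t_n),
\]
where the coefficients of $h_{g_n}$ are taken in the function field of the last factor. We define
\[
F_\gamma=\bigcup_{n\geq 0}N_n.
\]
\end{defn}

The field $F_\gamma$ is a regular extension of $k$. The next lemma records that the part of the tower above $N_n$ depends on $N_n$ only through $t_n$, and that the tower can be refined into steps of dimension one.

\begin{lem}\label{structure}
The tower of Definition~\ref{tower} has the following properties.
\begin{enumerate}[\rm (a)]
\item For $l\geq n$ there is a variety $V_{n,l}$ over $k(t_n)$ such that $N_l=N_n(V_{n,l})$. We may take $V_{n,n+1}=W_{g_{n+1}}$, with $t=t_n$. In particular $F_\gamma/N_n$ is regular.
\item There is a transcendence basis $u_0,u_1,\dots$ of $F_\gamma/k$ such that $u_{rn}=t_n$ and $N_n$ is an algebraic extension of $k(u_0,\dots,u_{rn})$. For every $m\geq0$ there are an admissible $g$ and an $x\in F_\gamma$ with $f_g(u_{m+1},x)=u_m$.
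\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $L\subset N_l$ be generated by $t_l$ and the function field of the last $l-n$ factors of $X^l$. It contains $t_n$, and is obtained from $k(t_n)$ by passing successively to the function fields of base changes of $W_{g_{n+1}},\dots,W_{g_l}$. So $L$ is the function field of a variety $V_{n,l}$ over $k(t_n)$. Since $N_n=k(t_n)(X^n)$ and $N_l=L(X^n)$, we have $N_l=N_n(V_{n,l})$.

For (b), let $n\geq1$ and $0\leq s\leq r$. Define $u_{r(n-1)+s}$ to be the polynomial $w_s$ of Notation~\ref{w}, formed with $g=g_n$ and the $n$th factor of $X^n$, evaluated at $t_n$. This gives $t_{n-1}$ for $s=0$ and $t_n$ for $s=r$, so the definitions for different $n$ agree. The equations $f_g(u_{m+1},x)=u_m$ hold by construction, with $x$ running through the functions $\xi_s$ on the various factors. They are monic in $x$, so $N_n$ is algebraic over $k(u_0,\dots,u_{rn})$. As $N_n$ has transcendence degree $rn+1$, these elements are algebraically independent.
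\end{proof}

\begin{notn}
For $\gamma=(g_1,g_2,g_3,\dots)$ we write $\sigma\gamma=(g_1,g_1,g_2,g_3,\dots)$. Thus the $n$th term of $\sigma^i\gamma$ is $g_{n-i}$ whenever $n>i$.
\end{notn}

\begin{lem}\label{shift}
Let $\gamma$ and $\gamma'$ be sequences in $\Sigma$.
\begin{enumerate}[\rm (a)]
\item If $g_n=g_n'$ for all large $n$, then $F_\gamma$ and $F_{\gamma'}$ are $k$-isomorphic.
\item There is a $k$-isomorphism $F_\gamma(X)\cong F_{\sigma\gamma}$ which takes $N_n(X)$ onto the field with index $n+1$ in the tower for $\sigma\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The fields $N_n$ do not depend on $\gamma$, and the embedding $N_{n-1}\to N_n$ depends only on $g_n$. In (a) the two direct systems therefore agree from some point on. For (b), identify $N_n(X)$ with $k(X^{n+1})(t_n)$, placing the new copy of $X$ first. The embedding $N_{n-1}(X)\to N_n(X)$ is then the embedding with index $n+1$ in the tower for $\sigma\gamma$.
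\end{proof}

\section{Recovering a tower from its union}

In this section we prove the converse of Lemma~\ref{shift}(a). Nothing is lost by allowing finite extensions, and they will be useful later.

\begin{defn}
Let $E$ be a finite extension of $F_\gamma$. We write $K_n(E)$ for the algebraic closure of $N_n$ in $E$, and $\kappa(E)$ for the algebraic closure of $k$ in $E$. If $E'$ is a finite extension of $F_{\gamma'}$, we say that an isomorphism of fields $\varphi\colon E'\to E$ \emph{preserves constants} if $\varphi(\kappa(E'))=\kappa(E)$.
\end{defn}

\begin{prop}\label{rigidity}
Let $\gamma$ and $\gamma'$ be sequences in $\Sigma$, let $E/F_\gamma$ and $E'/F_{\gamma'}$ be finite extensions, and let $\varphi\colon E'\to E$ be an isomorphism which preserves constants. Then for all large $n$,
\[
\varphi(K_n(E'))=K_n(E)\qquad\text{and}\qquad g_n'=g_n.
\]
\end{prop}

We first check that a finite extension disturbs only the bottom of the tower.

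\begin{lem}\label{finite}
Let $E/F_\gamma$ be finite. For all large $n$, the field $K_n(E)$ is finite over $N_n$, and $K_l(E)=K_n(E)(V_{n,l})$ for every $l\geq n$.
\end{lem}
\begin{proof}
Write $E=F_\gamma(e_1,\dots,e_s)$, and take $n$ so large that the $e_i$ are algebraic over $N_n$. Put $M_n=N_n(e_1,\dots,e_s)$. Since $F_\gamma/N_n$ is regular, $M_n$ and $F_\gamma$ are linearly disjoint over $N_n$, and $E=M_nF_\gamma$ is regular over $M_n$. Hence $K_n(E)=M_n$. The same holds with $l$ in place of $n$, so $K_l(E)=M_nN_l=M_n(V_{n,l})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigidity}]
We use $\varphi$ to identify $E'$ with $E$, and write $\kappa$ for the common field of constants. Write $K_n$, $t_n$, $u_m$ for the objects attached to the first tower, and $K_n'$, $t_n'$, $u_m'$ for those attached to the second. Each of the sequences $(u_m)$ and $(u_m')$ is a transcendence basis of $E/\kappa$. Both $K_n$ and $K_n'$ are algebraically closed in $E$ and have transcendence degree $rn+1$ over $\kappa$. Take $n$ so large that Lemma~\ref{finite} applies to both towers, and that $u_0\in K_n'$ and $u_0'\in K_n$.

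Consider the set
\[
S=\{m\geq 0\mid u_m\in K_n'\}.
\]
It contains $0$ and has at most $rn+1$ elements. Suppose that $m\in S$ and $m+1\notin S$. By Lemma~\ref{structure}(b), we have $f_g(u_{m+1},x)=u_m$ for some admissible $g$ and some $x\in E$. The elements $u_{m+1}$ and $x$ lie in some $K_l'$ with $l\geq n$. By Lemma~\ref{finite}, $K_l'=K_n'(V)$ for a variety $V$ defined over the field $\Omega=\varphi(k)(t_n')$. Since $u_m\in K_n'$ and $u_{m+1}\notin K_n'$, Proposition~\ref{no maps} shows that $u_m$ is algebraic over $\Omega$, and hence over $\kappa(t_n')$.

The $u_m$ are algebraically independent over $\kappa$, so at most one of them is algebraic over $\kappa(t_n')$. Thus $S$ has only one element whose successor is not in $S$. It follows that
\[
S=\{0,1,\dots,b\}\quad\text{for some } b\leq rn,
\]
and that $u_b$ is algebraic over $\kappa(t_n')$.

Exchanging the two towers, we find some $b'\leq rn$ such that $u'_{b'}$ is algebraic over $\kappa(t_n)$. As $u'_{b'}$ is transcendental over $\kappa$, this means that $t_n$ is algebraic over $\kappa(u'_{b'})$. But $u'_{b'}\in K_n'$, because $b'\leq rn$. Hence $u_{rn}=t_n$ lies in $K_n'$, and so $b=rn$. Now $K_n'$ contains $\kappa(u_0,\dots,u_{rn})$, over which $K_n$ is algebraic. Therefore $K_n\subset K_n'$, and by symmetry $K_n=K_n'$.

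This holds for all large $n$. For such $n$, the extension $K_{n+1}/K_n$ is the function field of a base change of $W_{g_{n+1}}$, and also of a base change of $W_{g'_{n+1}}$. So $q(W_{g_{n+1}})=q(W_{g'_{n+1}})$, and $g_{n+1}=g'_{n+1}$ by the choice of $\Sigma$.
\end{proof}

\begin{rem}\label{constants}
If $k$ is algebraic over its prime field, or is algebraically closed, then every isomorphism $E'\to E$ preserves constants. In the first case, $\kappa(E)$ consists of the elements of $E$ which are algebraic over the prime field. In the second case, $\kappa(E)=k$ consists of the elements which have roots of all orders in $E$. Indeed, such an element lies, together with its roots, in one of the finitely generated extensions $K_n(E)$ of $k$. If it were not in $k$, it would have nonzero value at some discrete valuation of that field.
\end{rem}

\section{Fields of prescribed period}

We can now read off our results by choosing the sequence $\gamma$ to be periodic.

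\begin{thm}\label{main}
Let $k$ be a field, let $X$ be a variety of positive dimension over $k$, and let $d\geq 1$. There is a regular extension $F/k$, of countably infinite transcendence degree, such that the following are equivalent for all $i,j\geq 0$.
\begin{enumerate}[\rm (1)]
\item $i\equiv j\pmod d$.
\item The fields $F(X^i)$ and $F(X^j)$ are isomorphic over $k$.
\item There is an isomorphism, preserving constants, between a finite extension of $F(X^i)$ and a finite extension of $F(X^j)$.
\end{enumerate}
If $k$ is algebraic over its prime field, or is algebraically closed, then the words ``preserving constants'' may be omitted from {\rm(3)}.
\end{thm}
\begin{proof}
Choose distinct $a,b\in\Sigma$. Put $g_n=a$ if $d$ divides $n$ and $g_n=b$ otherwise, and let $F=F_\gamma$. By Lemma~\ref{shift}(b), $F(X^i)$ is $k$-isomorphic to $F_{\sigma^i\gamma}$. The sequences $\sigma^i\gamma$ and $\sigma^j\gamma$ agree in all but finitely many places exactly when $i\equiv j\pmod d$. So (1) implies (2) by Lemma~\ref{shift}(a), and (3) implies (1) by Proposition~\ref{rigidity}. Clearly (2) implies (3). The last statement is Remark~\ref{constants}.
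\end{proof}

\begin{cor}\label{all periods}
For every $d\geq1$ there is a countable field of period $d$ in every characteristic, and every field is contained in a field of period $d$. In particular, there is a countable field $F$ such that $F\cong F(x,y)$ and $F\not\cong F(x)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to $X=\PP^1$, taking for $k$ either a prime field or an algebraic closure of the given field.
\end{proof}

\begin{ex}\label{explicit}
Let $F$ be the union of the rational function fields $\mathbb Q(x_1,\dots,x_n,t_n)$, each embedded in the next by
\[
t_{n-1}=
\begin{cases}
x_n^2+t_nx_n-t_n^3 & \text{if $n$ is odd},\\
x_n^2+t_nx_n-t_n^5 & \text{if $n$ is even}.
\end{cases}
\]
Then $F$ has period $2$. The isomorphism $F\cong F(x,y)$ is visible: the subfield $L$ generated by $t_2,t_3,\dots$ and $x_3,x_4,\dots$ is a copy of $F$, and $F=L(x_1,x_2)$. The fields $F$ and $F(x)$ are each isomorphic to a simple transcendental extension of the other, yet no finite extension of the one is isomorphic to a finite extension of the other.
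\end{ex}

If $F(x_1,\dots,x_i)\cong F(x_1,\dots,x_{i+d})$ for one value of $i$, then the same holds for all larger values. So, for any field $F$, the isomorphism classes of the fields $F(x_1,\dots,x_i)$ are either all distinct or eventually periodic. In our examples they are periodic from the start. Since a variable cannot always be cancelled from an isomorphism of fields \cite{BCSS}, one may ask whether this is forced.

\begin{question}\label{question}
Is there a field $F$ such that $F(x)\cong F(x,y)$ but $F\not\cong F(x)$?
\end{question}

For the fields built from $X=\PP^1$, we can describe the effect of adjoining the function field of any variety over $k$.

\begin{thm}\label{stable}
Let $k$ be a field and let $d\geq 1$. There is a regular extension $F/k$ with the following property. For varieties $Y$ and $Y'$ over $k$, the fields $F(Y)$ and $F(Y')$ are isomorphic over $k$ if and only if $Y$ and $Y'$ are stably birational and $\dim Y\equiv\dim Y'\pmod d$.
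\end{thm}
\begin{proof}
Let $F=F_\gamma$ be as in the proof of Theorem~\ref{main}, with $X=\PP^1$. Put $e=\dim Y$ and $e'=\dim Y'$.

Suppose that $Y\times\A^i$ is birational to $Y'\times\A^j$ and that $e\equiv e'\pmod d$. Then $i\equiv j\pmod d$, and after increasing $i$ and $j$ by the same amount we may assume that $d$ divides both. Since $F$ is $k$-isomorphic to $F(\A^i)$ and to $F(\A^j)$, we obtain
\[
F(Y)\cong F(Y\times\A^i)\cong F(Y'\times\A^j)\cong F(Y').
\]

Conversely, a transcendence basis of $k(Y)$ exhibits $F(Y)$ as a finite extension of $F(\A^e)\cong F_{\sigma^e\gamma}$. The field $N_n(Y)$ is algebraic over $N_n(\A^e)$, and is algebraically closed in $F(Y)$ because $F/N_n$ is regular. So Lemma~\ref{shift}(b) gives $K_{n+e}(F(Y))=N_n(Y)$, and similarly for $Y'$. If $F(Y)$ and $F(Y')$ are $k$-isomorphic, Proposition~\ref{rigidity} shows that $\sigma^e\gamma$ and $\sigma^{e'}\gamma$ eventually agree, whence $e\equiv e'\pmod d$. It also shows that $N_{n-e}(Y)$ and $N_{n-e'}(Y')$ are $k$-isomorphic for large $n$. These fields are purely transcendental over $k(Y)$ and $k(Y')$ respectively, so $Y$ and $Y'$ are stably birational.
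\end{proof}

Finally, since the relations in the tower for $\PP^1$ are polynomial, we obtain a version for rings in which the distinction is already visible in the fraction fields.

\begin{prop}\label{rings}
For every field $k$ and every $d\geq 1$ there is a unique factorization domain $R$, an increasing union of polynomial rings over $k$, such that $R[y_1,\dots,y_i]$ and $R[y_1,\dots,y_j]$ are isomorphic rings exactly when $i\equiv j\pmod d$.
\end{prop}
\begin{proof}
With $X=\PP^1$ and $\gamma$ as above, let $R_n=k[x_1,\dots,x_n,t_n]\subset N_n$, and let $R$ be the union of the $R_n$. The proof of Lemma~\ref{shift} applies to these rings as it stands, and gives the required isomorphisms when $i\equiv j\pmod d$. Conversely, the units of $R[y_1,\dots,y_i]$ are the nonzero elements of $k$. A ring isomorphism therefore induces an isomorphism of fraction fields which preserves constants, and Theorem~\ref{main} gives $i\equiv j\pmod d$.

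To see that $R$ is factorial, let $\pi$ be a prime element of $R_{n-1}$. Then
\[
R_n/\pi R_n=(R_{n-1}/\pi R_{n-1})[t_n,x_n]\big/\big(f_{g_n}(t_n,x_n)-t_{n-1}\big).
\]
This ring is free over $(R_{n-1}/\pi R_{n-1})[x_n]$, and it is a domain by Lemma~\ref{irreducible}. So prime elements remain prime all the way up the tower, and every nonzero nonunit of $R$ is a product of prime elements.
\end{proof}

\begin{thebibliography}{BCSS85}

\bibitem[BCSS85]{BCSS}
A.~Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P.~Swinnerton-Dyer,
\emph{Vari\'et\'es stablement rationnelles non rationnelles},
Ann. of Math. (2) \textbf{121} (1985), 283--318.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
\emph{N\'eron models},
Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~21, Springer, 1990.

\bibitem[ES87]{ES}
P.~C. Eklof and S.~Shelah,
\emph{On groups $A$ such that $A\oplus\mathbb Z^n\cong A$},
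in: Abelian group theory (Oberwolfach, 1985), Gordon and Breach, 1987, 149--163.

\bibitem[GM97]{GM}
W.~T. Gowers and B.~Maurey,
\emph{Banach spaces with small spaces of operators},
Math. Ann. \textbf{307} (1997), 543--568.

\bibitem[Han57]{Hanf}
W.~Hanf,
\emph{On some fundamental problems concerning isomorphism of Boolean algebras},
Math. Scand. \textbf{5} (1957), 205--217.

\bibitem[Lan59]{Lang}
S.~Lang,
\emph{Abelian varieties},
Interscience, 1959.

\bibitem[MO1]{MOfield}
MathOverflow,
\emph{Is there a field $F$ which is isomorphic to $F(X,Y)$ but not to $F(X)$?}
(Cited from memory.)

\bibitem[MO2]{MOring}
MathOverflow,
\emph{$R$ is isomorphic to $R[X,Y]$, but not to $R[X]$},
question of M.~Brandenburg and answer of P.~Nielsen.
(The title, attribution and form of the example are cited from memory. No proof above depends on them.)

\bibitem[MPSS18]{MPSS}
R.~Miller, B.~Poonen, H.~Schoutens and A.~Shlapentokh,
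\emph{A computable functor from graphs to fields},
J. Symb. Log. \textbf{83} (2018), 326--348.

\bibitem[Mum70]{Mum}
D.~Mumford,
\emph{Abelian varieties},
Oxford University Press, 1970.

\bibitem[Ric20]{Ri}
J.~Rickard,
\emph{Pathological abelian groups: a friendly example},
J. Algebra \textbf{558} (2020), 640--645.

\bibitem[ST68]{ST}
J.-P. Serre and J.~Tate,
\emph{Good reduction of abelian varieties},
Ann. of Math. (2) \textbf{88} (1968), 492--517.

\end{thebibliography}

\end{document}
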